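# A finite element method with the local discrete maximum principle and optimal convergence on arbitrary shape-regular meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a conservative nonlinear $\mathbb P_1$ method for steady convection–diffusion–reaction equations with an anisotropic, merely measurable diffusion tensor. It satisfies the local discrete maximum principle on every shape-regular simplicial mesh in two and three dimensions. For fixed diffusion, the discrete solutions converge in $H^1$ with no extra regularity of the exact solution, and at rate $h$ for $H^2$ solutions. For $H^3$ solutions the error is $O(\varepsilon^{1/2}h+h^{3/2})$, uniformly in the diffusion parameter $\varepsilon$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded polytopal Lipschitz domain. Consider
$$-\varepsilon\,\mathrm{div}(A\nabla u)+b\cdot\nabla u+\sigma u=f\ \text{ in }\Omega,\qquad u=u_D\ \text{ on }\partial\Omega .$$
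Here $0<\varepsilon\le1$, and $A$ is measurable and symmetric with $I\le A\le\Lambda I$. The field $b\in W^{1,\infty}$ is solenoidal, $\sigma\ge0$ is constant, $f\in H^{-1}$, and $u_D$ is the trace of an $H^2$ function.

Several nonlinear schemes satisfy the local discrete maximum principle (DMP) on general meshes; see the surveys [6, 12]. Their accuracy is much less understood. To my knowledge, the following two problems have remained open.

**Problem A (anisotropic diffusion).** *Find a conservative scheme that satisfies the local DMP and provably converges, for general $A$ and general meshes.*

Droniou and Le Potier [13] prove convergence under a coercivity assumption on their fluxes. The corrections of Cancès, Cathala and Le Potier [11] are coercive, but their convergence theorem needs an additional assumption on the discrete solutions. The finite element methods of [5, 8, 15] satisfy the DMP on arbitrary meshes. However, the general error estimate for algebraic stabilisations gives no convergence in the diffusion-dominated regime, even for $A=I$ [4], [15, §3]. Optimal rates on general meshes have been observed only experimentally [15].

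**Problem B (dominant convection).** *Find a scheme that satisfies the local DMP and provably attains the rate $\varepsilon^{1/2}h+h^{3/2}$ of linear stabilised methods.*

The known $\varepsilon$-uniform rate for such nonlinear schemes is $h^{1/2}$ [2, 4, 7, 15]. For $A=I$ and locally symmetric meshes, Barrenechea, Burman and Karakatsani [2] obtain $h/\sqrt\varepsilon$. Optimal energy estimates are known for methods that enforce prescribed global bounds [1, 3, 18], but these methods do not exclude spurious local extrema.

This paper solves both problems (Theorems 1–3).

**The idea.** We start from the principle of [2]: the stabilisation should act fully at local extrema, be Lipschitz continuous, and vanish when the *solution* is affine. We extend the last requirement to the *test function*. Edge diffusion moves mass from a local maximum to its neighbours. We move the mass to non-maximal nodes whose barycentre is the starting node, so that affine test functions do not see the transfer.

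When this cannot be done at short range, convex duality produces a large ball on which the discrete solution is almost constant. Such nodes therefore lie in a thin layer around flat regions, and the error on those regions absorbs their contribution.

Redistributing mass to enforce bounds is an established technique [14, 16], and the minimisation used below is a penalised form of Rajan's characterisation of Delaunay weights [17]. The new ingredients are the moment condition in the stabilisation and the flat-ball argument.

## 2. The method and the results

### Notation

Take a conforming shape-regular simplicial mesh with nodes $x_i$, hat functions $\psi_i$, stars $\Omega_i=\operatorname{supp}\psi_i$ and masses $m_i=\int\psi_i$. Write $j\sim i$ for neighbouring nodes. Let $h_i$ be the length of the longest edge at $x_i$, and put $h=\max h_i\le1$ and $h_*=\min h_i$. No angle condition and no quasi-uniformity is assumed.

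Let $V_h$ be the continuous $\mathbb P_1$ space, $V_h^0=V_h\cap H_0^1$, and $w_i=w(x_i)$. The $L^2(U)$ norm is $\|\cdot\|_U$, with $U$ omitted when $U=\Omega$.

Constants in $\lesssim$ depend only on $\Omega$, the shape regularity, $\Lambda$, $\|b\|_{W^{1,\infty}}$ and $\sigma$. The same holds for a large constant $K_0$, which we enlarge finitely many times.

There is $c_0>0$ with $B(x_i,c_0h_i)\subset\Omega_i$ for every interior node $i$. Hence, for every vector $n$,
$$\max_{j\sim i}\ n\cdot(x_j-x_i)\ge c_0h_i|n|.\tag{1}$$

Put $\beta=\|b\|_{L^\infty}$ and
$$a(w,v)=\varepsilon(A\nabla w,\nabla v)+(b\cdot\nabla w+\sigma w,v),\qquad p(w,v)=\beta\sum_Fh_F^2\int_F[\nabla w]\cdot[\nabla v],$$
where $F$ runs over the interior facets. The form $a_h=a+p$ is the continuous interior penalty form of Burman and Hansbo [10]. For $b=0$ it is the Galerkin form. Define
$$|||v|||^2=\varepsilon\|\nabla v\|^2+\sigma\|v\|^2+p(v,v),\qquad \kappa(t)=\varepsilon+\beta t+\sigma t^2,\qquad \gamma_i=\kappa(h_i)h_i^{d-2}.$$
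Then $a_h(v,v)\ge|||v|||^2$ on $V_h^0$.

### The stabilisation

Fix a *range* $r\ge K_0h$ and put $\theta=(h_*/r)^{d+1}$. For $w\in V_h$ and an interior node $i$, define
$$g_i(w)=\max_{j\sim i}(w_j-w_i)^+,\qquad \rho_i(w)=a_h(w-w_i,\psi_i),\qquad s_i(w)=g_i(-w)+\frac{(-\rho_i(w))^+}{\gamma_i}.$$
Thus $g_i(w)=0$ exactly at local maxima. Let $Z_t$ be the set of interior nodes with $g_i(w)\le t$. Call an interior node $i$ a *source* of $w$ if $g_i(w)<\theta s_i(w)$.

Let $i$ be a source and $t\in[g_i(w),\theta s_i(w))$.

- A node is *reached* if it is joined to $i$ by an edge path whose nodes all belong to $Z_t$ and lie in $\overline B(x_i,2r)$. In particular, $i$ is reached.
- A *target* is a node outside $Z_t$ that is adjacent to a reached node. Targets exist by Lemma 4 below.

Put $y_j=x_j-x_i$. Among probability vectors $\mu$ on the targets, minimise
$$\sum_j\mu_j|y_j|^2+2r\Big|\sum_j\mu_jy_j\Big|.\tag{2}$$
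Let $\mu^{i,t}$ be the minimiser of least Euclidean norm. Define
$$d_h^+(w;v)=\sum_{i\text{ source}}\frac{\gamma_i}{\theta}\int_{g_i(w)}^{\theta s_i(w)}\Big(v_i-\sum_j\mu_j^{i,t}v_j\Big)\,dt,\qquad d_h(w;v)=d_h^+(w;v)-d_h^+(-w;v).$$
The integration over $t$ makes $d_h$ continuous in $w$.

**The method.** Find $u_h\in V_h$, equal to $u_D$ at the boundary nodes, such that
$$a_h(u_h,v)+d_h(u_h;v)=\langle f,v\rangle\qquad\text{for all }v\in V_h^0.\tag{3}$$

### Results

**Theorem 1 (structure and DMP).** Let $r\ge K_0h$.

(a) The map $w\mapsto d_h(w;\cdot)$ is Lipschitz continuous on $V_h$ and vanishes at affine $w$. It is conservative:
$$d_h(w;v)=\sum_{i<j}F_{ij}(w)(v_i-v_j).$$
The flux $F_{ij}$ vanishes if $|x_i-x_j|>3r$, and depends only on nodal values within distance $4r$ of $x_i$ or $x_j$.

(b) For $v\in V_h^0$, $a_h(v,v)+d_h(v;v)\ge\frac12|||v|||^2$. Problem (3) has a solution.

(c) Let $\mathcal N$ be a nonempty set of interior nodes, and let $\partial\mathcal N$ be the set of their neighbours outside $\mathcal N$. Let $k\in\mathbb R$, and suppose $\langle f,\psi_i\rangle\le\sigma km_i$ for all $i\in\mathcal N$. Then every solution of (3) satisfies
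$$\max_{\mathcal N}u_h\le\max\Big\{k,\ \max_{\partial\mathcal N}u_h\Big\}.$$
The symmetric statement holds for minima.

Taking $k=0$ gives the usual local and global DMP. If $\sigma=0$, one may let $k\to-\infty$.

**Theorem 2 (Problem A).** Let $\varepsilon=1$ and $r=Kh$ with $K\ge K_0$. Every solution of (3) satisfies
$$\|u-u_h\|_{H^1}\lesssim\inf\big\{\|u-\varphi\|_{H^1}+Kh\|\varphi\|_{H^2}:\ \varphi\in H^2(\Omega),\ \varphi|_{\partial\Omega}=u_D\big\}.$$
For fixed $K$, it follows that $u_h\to u$ in $H^1$ as $h\to0$, and that the error is $O(h)$ if $u\in H^2$.

On quasi-uniform meshes the stencil in Theorem 2 is bounded independently of $h$.

**Theorem 3 (Problem B).** Let $\sigma>0$, $u\in H^3(\Omega)$ and $K_0h^{2/3}\le r\le h^{1/2}$. Every solution of (3) satisfies, uniformly in $\varepsilon\in(0,1]$,
$$\varepsilon^{1/2}\|\nabla(u-u_h)\|+\|u-u_h\|\lesssim(\varepsilon^{1/2}h+h^{3/2})\|u\|_{H^3}.$$

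The explicit choice $r=h^{1/2}$ is admissible for all small $h$.

## 3. Sources, targets and flat balls

Fix $w\in V_h$ and abbreviate $g_i=g_i(w)$, $s_i=s_i(w)$. Let $o_i$ be the maximum of $|w_j-w_i|$ over the nodes $j$ within two edges of $i$. Scaling gives $|\rho_i(w)|\lesssim\gamma_io_i$, so
$$s_i\lesssim o_i.\tag{4}$$
Also, $w$ changes by at most $t$ along any edge with both ends in $Z_t$. Put
$$J(w)^2=\sum_{i\text{ source}}\gamma_is_i^2,\qquad |w|_*^2=\sum_F\kappa(h_F)h_F\|[\nabla w]\|_F^2 .$$

**Lemma 4.**

(i) $J(w)\lesssim|w|_*\lesssim|||w|||$.

(ii) For each source $i$ and each $t\in[g_i,\theta s_i)$, there is a target within two edges of $i$.

(iii) $-d_h^+(w;w)\lesssim(h/r)J(w)^2$.

*Proof.* Note that $\theta\le1/K_0$ is as small as we wish.

(i) Let $i$ be a source, and let $\ell$ be the affine function equal to $w$ on one element of $\Omega_i$. Let $\Delta$ be the maximum of $|w-\ell|$ over the nodes within two edges of $i$. By (1), $c_0h_i|\nabla\ell|\le g_i(\ell)\le g_i+\Delta$. Together with $g_i<\theta s_i$ and (4), this gives
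$$o_i\lesssim\Delta+h_i|\nabla\ell|\lesssim\Delta+\theta o_i .$$
Hence $s_i\lesssim o_i\lesssim\Delta$.

Each star is connected through facets. Therefore $\Delta\lesssim h_i\sum_F|[\nabla w]_F|$, where the sum is over the interior facets containing $x_i$ or one of its neighbours. Squaring, multiplying by $\gamma_i$ and summing gives $J(w)\lesssim|w|_*$. The second bound follows from trace and inverse inequalities.

(ii) Otherwise all nodes within two edges of $i$ are reached. Then $s_i\lesssim o_i\le2t<2\theta s_i$, which is impossible for small $\theta$.

(iii) The ball $\overline B(x_i,2r)$ contains $N\lesssim(r/h_*)^d$ nodes. A target $j$ is joined to $i$ by a path of at most $N$ edges, each starting in $Z_t$. So $w_j-w_i\le Nt\le N\theta s_i$. The interval of integration has length at most $\theta s_i$, and $N\theta\lesssim h/r$. ∎

**Lemma 5 (short transfer or flat ball).** Let $i$ be a source and $t\in[g_i,\theta s_i)$. Put $\mu=\mu^{i,t}$ and $\bar y=\sum_j\mu_jy_j$. There is a vector $c$, with $R:=|c|\le r$, such that:

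(i) $\sum_j\mu_j|y_j|^2\lesssim h_i(h_i+R)$, and $|y_j|\lesssim h_i+R$ whenever $\mu_j>0$;

(ii) $|\bar y|\lesssim h_i$, and $\bar y=0$ unless $R=r$;

(iii) if $R\ge K_0h$, then $B(x_i+c,R-h)$ is covered by elements whose vertices all lie in $Z_t$.

*Proof.* The function (2) equals $\max_{|c|\le r}\sum_j\mu_j(|y_j|^2-2c\cdot y_j)$. By the minimax theorem there is $c$ such that $(\mu,c)$ is a saddle point. Let $\alpha\ge0$ be the minimum of (2). The saddle point conditions are
$$-c\cdot\bar y=r|\bar y|,\qquad |y_j-c|^2\ge R^2+\alpha\ \text{ for every target }j,\tag{5}$$
with equality in the second condition when $\mu_j>0$.

Lemma 4(ii) gives a target $j_0$ with $|y_{j_0}|\lesssim h_i$. Hence
$$\alpha\le|y_{j_0}|^2+2R|y_{j_0}|\lesssim h_i(h_i+R).$$
If $\mu_j>0$, then $|y_j-c|\le|y_{j_0}-c|$. This proves (i). Statement (ii) follows from $2r|\bar y|\le\alpha$ and the first condition in (5).

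For (iii), let $\xi=x_i+c$. By (5), the open ball $B(\xi,R)\subset\overline B(x_i,2r)$ contains no target. Therefore

(∗) *every node in $B(\xi,R)$ that is adjacent to a reached node is itself reached.*

Let $k$ be a reached node with $\delta=|x_k-\xi|\in(h/c_0,R]$. By (1), it has a neighbour $j$ with
$$|x_j-\xi|^2\le\delta^2-2c_0h_k\delta+h_k^2<\delta^2 .$$
By (∗), $j$ is reached. Starting from $i$ and repeating this step, we find a reached node within distance $h/c_0<R-h$ of $\xi$.

Let $B'=B(\xi,R-h)$, and let $G$ be the union of the closed elements whose vertices are all reached. The set $G\cap B'$ is closed in $B'$, and it is nonempty by the preceding paragraph and (∗).

It is also open. A point $y\in G\cap B'$ lies in the relative interior of a subsimplex whose vertices are reached, and hence are interior nodes. So $y\in\Omega$. Every element containing $y$ contains that subsimplex and has all its vertices in $B(\xi,R)$. By (∗), every such element lies in $G$, and together they form a neighbourhood of $y$.

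Since $B'$ is connected, $B'\subset G$. ∎

## 4. Proof of Theorem 1

(a) The flux form and the locality follow from the definition, because $\sum_j\mu^{i,t}_j=1$. If $w$ is affine, then $J(\pm w)=0$ by Lemma 4(i), so there are no sources.

To prove Lipschitz continuity, extend the integrand for node $i$ by zero to all $t\ge0$. It is bounded by $2\|v\|_{L^\infty}$. It depends on $w$ only through $Z_t$ and through whether $t<\theta s_i(w)$. The integrands for $w$ and $w'$ therefore agree outside a set of $t$ of measure at most
$$\sum_j|g_j(w)-g_j(w')|+\theta|s_i(w)-s_i(w')|.$$
All $g_j$ and $s_i$ are Lipschitz functions of $w$, and the claim follows.

(b) We have $d_h(w;w)=d_h^+(w;w)+d_h^+(-w;-w)$. By Lemma 4, for large $K_0$,
$$d_h(w;w)\ge-\tfrac14|||w|||^2\qquad\text{for all }w\in V_h .$$
This gives coercivity.

Fix $\tilde u\in V_h$ with the prescribed boundary values, and let $w=\tilde u+v$ with $v\in V_h^0$. Write $d_h(w;v)=d_h(w;w)-d_h(w;\tilde u)$ and use (a) for the last term. Then
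$$a_h(w,v)+d_h(w;v)-\langle f,v\rangle\ge\tfrac12|||v|||^2-C'(1+|||v|||),$$
with $C'$ independent of $v$. The right side is positive on a large sphere, so Brouwer's theorem gives a solution.

(c) Let $i$ be an interior local maximum of $w$. Then $i\in Z_t$ for all $t\ge0$, so $i$ is never a target for $w$. Hence
$$d_h^+(w;\psi_i)=\gamma_is_i(w)=\gamma_ig_i(-w)+(-\rho_i(w))^+.$$
Since the weights $\mu_j$ are nonnegative and $g_i(w)=0$,
$$d_h^+(-w;\psi_i)\le\gamma_is_i(-w)=\rho_i(w)^+ .$$
Using $a_h(w,\psi_i)=\rho_i(w)+\sigma m_iw_i$, we obtain a DMP property of Burman–Ern type [9]:
$$a_h(w,\psi_i)+d_h(w;\psi_i)\ge\sigma m_iw_i+\gamma_ig_i(-w).\tag{6}$$

Suppose $M=\max_{\mathcal N}u_h$ exceeds both $k$ and $\max_{\partial\mathcal N}u_h$. Every node of $\mathcal N$ with value $M$ is then a local maximum. At least one such node $i$ has a strictly lower neighbour. Otherwise this set of nodes would be closed under adjacency, and so would contain a boundary node. At $i$, (6) gives $\langle f,\psi_i\rangle>\sigma km_i$, a contradiction.

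The statement for minima follows because $d_h$ is odd in $w$. ∎

## 5. The consistency estimate

### Two tools

We use a quasi-interpolant built from Wohlmuth's dual basis [19]. Let $\psi_i^*=(d+2)\psi_i-1$ on $\Omega_i$, and $\psi_i^*=0$ elsewhere. Then $\sum_i\psi_i^*=1$ almost everywhere and $(\psi_j,\psi_i^*)=m_i\delta_{ij}$.

For $\varphi\in H^2(\Omega)$, define $\pi\varphi\in V_h$ by $(\pi\varphi)_i=(\varphi,\psi_i^*)/m_i$ at interior nodes and $(\pi\varphi)_i=\varphi(x_i)$ at boundary nodes. This operator is local, is $L^\infty$-stable, and reproduces affine functions. The Bramble–Hilbert lemma gives, for each element $T$ with patch $\tilde T$,
$$\|\varphi-\pi\varphi\|_T+h_T\|\nabla(\varphi-\pi\varphi)\|_T\lesssim h_T^2\|D^2\varphi\|_{\tilde T}.\tag{7}$$
With the trace inequality, this yields
$$|\pi\varphi|_*^2\lesssim\kappa(h)h^2\|\varphi\|_{H^2}^2.\tag{8}$$

The second tool bounds the Hessian on sets where the gradient is small.

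**Lemma 6.** For $\varphi\in H^3(\mathbb R^d)$, measurable $U\subset\mathbb R^d$ and $\lambda>0$,
$$\|D^2\varphi\|_U^2\lesssim\lambda^{-2}\|\nabla\varphi\|_U^2+\lambda\|\varphi\|_{H^3}^2 .$$

*Proof.* By density, assume $\varphi\in C_c^\infty$. Let $v=\partial_k\varphi$, and let a prime denote $\partial_l$. The function $G(s,t)=st|t|/\sqrt{s^2+t^2}$, with $G(0,0)=0$, is $C^1$ and satisfies
$$t\,\partial_sG=\frac{|t|^5}{(s^2+t^2)^{3/2}},\qquad|\partial_tG|\le2|t| .$$
The first expression is nonnegative, and is at least $2^{-3/2}t^2$ when $|s|\le|t|$. The identity $\int\big(G(v,\lambda v')\big)'=0$ therefore gives
$$\int_{\{|v|\le\lambda|v'|\}}|v'|^2\le2^{5/2}\lambda\int|v'||v''| .$$
Elsewhere $|v'|^2\le\lambda^{-2}v^2$. Sum over $k$ and $l$. ∎

### The main estimate

**Proposition 7.** Let $K\ge K_0$, $w\in V_h$, $\varphi\in H^2(\Omega)$, $z=\pi\varphi$ and $e=w-z$. Consider two cases.

- **Case I:** $\varepsilon=1$ and $r=Kh$. Put $\eta=h\|\varphi\|_{H^2}$.
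- **Case II:** $\sigma>0$, $\varphi\in H^3$ and $Kh^{2/3}\le r\le h^{1/2}$. Put $\eta=(\varepsilon+h)^{1/2}h\|\varphi\|_{H^3}$.

In both cases, with $Y=|||e|||+\eta$ and a constant independent of $K$,
$$-d_h(w;e)\lesssim K^{-1/2}Y^2+K\eta Y .$$

*Proof.* Extend $\varphi$ to $\mathbb R^d$ with comparable Sobolev norms. Since $\kappa(h)\lesssim\varepsilon+h$, Lemma 4(i), (7) and (8) give
$$J(w)^2+\varepsilon\|\nabla(\varphi-w)\|^2+\sigma\|\varphi-w\|^2\lesssim Y^2.\tag{9}$$
By Lemma 4(iii), $-d_h^+(w;w)\lesssim K^{-1}Y^2$. We shall prove
$$|d_h^+(w;z)|\lesssim K^{-1/2}Y^2+K\eta Y.\tag{10}$$
These two bounds control $-d_h^+(w;e)$. Applying them also to $(-w,-\varphi)$ proves the proposition, because $d_h(w;e)=d_h^+(w;e)+d_h^+(-w;-e)$.

For each source $i$, the quantity $h_i^{-1}\big|z_i-\sum_j\mu_j^{i,t}z_j\big|$ takes finitely many values as $t$ varies. Let $X_i$ be the largest, attained at $t_i$. Let $c_i$ and $R_i=|c_i|$ be given by Lemma 5 at $t_i$, and put $\xi_i=x_i+c_i$. Then
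$$|d_h^+(w;z)|\le\sum_i\gamma_is_ih_iX_i.\tag{11}$$
In the rest of this proof, sums over $i$ run over sources.

**Step 1: a single source.** Fix $q=7/4$, so that $d/2<q<2$. Let $L_i=C_1(R_i+h_i)$, where $C_1\ge1$ is a sufficiently large constant. Put
$$M_i(\Phi)=\sup_{h_i\le\varrho\le L_i}\Big(\frac1{|B(x_i,\varrho)|}\int_{B(x_i,\varrho)}|\Phi|^q\Big)^{1/q}.$$
At every point of $\Omega_i$, the number $M_i(\Phi)^q$ is bounded by a multiple of the Hardy–Littlewood maximal function of $|\Phi|^q$. The maximal theorem in $L^{2/q}$ gives
$$\sum_ih_i^dM_i(\Phi)^2\lesssim\|\Phi\|_{\mathbb R^d}^2.\tag{12}$$

Write $M=M_i(D^2\varphi)$. Let $P_\varrho$ be the affine function for which $\varphi-P_\varrho$ and its gradient have mean zero on $B(x_i,\varrho)$. For $h_i\le\varrho\le L_i$, the Sobolev–Poincaré inequality gives $|\varphi-P_\varrho|\lesssim\varrho^2M$ on that ball. Put $P=P_{h_i}$. Comparing radii of ratio at most 2 and summing a geometric series, we get
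$$\|\varphi-P\|_{L^\infty(B(x_i,\varrho))}\lesssim\varrho^2M,\qquad|\nabla P-\nabla P_\varrho|\lesssim\varrho M.\tag{13}$$

For $j\ne i$ we have $h_i\lesssim|y_j|$. If $j$ is interior, we also have $h_j\lesssim|y_j|$. So $z_j$ depends only on the values of $\varphi$ in a ball $B(x_i,C|y_j|)$. If $\mu_j^{i,t_i}>0$, this radius is at most $L_i$ by Lemma 5(i). The stability of $\pi$ and (13) then give
$$|z_j-P(x_j)|\lesssim|y_j|^2M,\qquad |z_i-P(x_i)|\lesssim h_i^2M.$$
Moreover, $P(x_i)-\sum_j\mu_jP(x_j)=-\nabla P\cdot\bar y$. Now apply Lemma 5(i) and (ii), and use (13) with $\varrho=r$ when $R_i=r$. The result is
$$X_i^2\lesssim(R_i+h_i)^2M_i(D^2\varphi)^2+\mathbf 1_{\{R_i=r\}}\,r^{-d}\|\nabla\varphi\|^2_{B(x_i,r)}.\tag{14}$$

**Step 2: long-range sources are rare.** Call a source $i'$ *minor* if there is a source $i$ with $|x_{i'}-x_i|\le2r$ and $o_{i'}\le2\theta s_i$. Call it *major* otherwise.

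The function $\kappa(t)/t^2$ is nonincreasing, and $\kappa(t)t^{d-2}$ is nondecreasing. Hence
$$\sum_{|x_{i'}-x_i|\le2r}\gamma_{i'}\lesssim\kappa(h_*)h_*^{-2}r^d\le(r/h_*)^d\gamma_i .$$
Together with (4), this gives
$$\sum_{i'\text{ minor}}\gamma_{i'}s_{i'}^2\lesssim\theta^2(r/h_*)^dJ(w)^2\le(h/r)J(w)^2 .$$
Put $\nu_i=h_i^d$ for major sources and $\nu_i=(h/r)h_i^d$ for minor ones. Apply the Cauchy–Schwarz inequality to (11), separately on the two classes, and use (9):
$$|d_h^+(w;z)|\lesssim YE^{1/2},\qquad\text{where } E:=\kappa(h)\sum_i\nu_iX_i^2 .$$
To prove (10), it therefore suffices to show
$$E\lesssim K^{-1}Y^2+K^2\eta^2.\tag{15}$$

Let $\mathcal R$ be the set of numbers $2^{-k}r$, $k=0,1,\dots$, that are at least $Kh$. For $R\in\mathcal R$, let $S_R$ be the set of sources with $R\le R_i<2R$. Sources in none of these sets have $R_i<\min\{r,2Kh\}$. We claim that, for every cube $Q$ of side $R$,
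$$\sum_{i\in S_R,\ x_i\in Q}\nu_i\lesssim hR^{d-1}.\tag{16}$$

The minor sources contribute $\lesssim(h/r)R^d\le hR^{d-1}$.

Split the major sources in the sum into boundedly many classes, each having a unit vector $n$ with $n\cdot c_i\ge\frac34R_i$ for all its members. Let $W$ be the union of the stars of one class. Suppose that $x\in\Omega_i$ and $x+\tau n\in\Omega_{i'}$, where $i,i'$ belong to this class and $10h<\tau\le R/2$. Then
$$|\tau n-c_i|^2\le R_i^2-\tfrac32\tau R_i+\tau^2\le(R_i-\tau/2)^2,$$
and so
$$|x_{i'}-\xi_i|\le2h+R_i-\tau/2<R_i-3h .$$
By Lemma 5(iii), all nodes within two edges of $i'$ lie in $Z_{t_i}$. Hence $o_{i'}\le2t_i\le2\theta s_i$. Since also $|x_{i'}-x_i|\le2r$, the source $i'$ is minor, a contradiction.

Thus every segment of length $R/2$ parallel to $n$ meets $W$ in a set of length at most $10h$. As $\operatorname{diam}W\lesssim R$, Fubini's theorem gives $|W|\lesssim hR^{d-1}$. The stars have bounded overlap and $h_i^d\lesssim|\Omega_i|$, so (16) follows.

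**Step 3: the error controls $\varphi$ near flat balls.** Fix $R\in\mathcal R$. Let $\mathcal Q_R$ consist of those cubes of a grid of side $R$ that contain a source of $S_R$. For each $Q\in\mathcal Q_R$, choose one such source $i$ and put $B_Q=B(\xi_i,R/2)$.

Let $Q^*$ be a concentric enlargement of $Q$ by a fixed factor. Choose the factor so that $Q^*$ contains $B_Q$ and all balls $B(x_j,L_j)$ with $j\in S_R$ and $x_j\in Q$. The cubes $Q^*$ have bounded overlap. Let $U_R$ be their union.

By Lemma 5(iii), $B_Q\subset\Omega$ and $|\nabla w|\lesssim\theta s_i/h_*$ on $B_Q$. Therefore
$$\varepsilon\|\nabla w\|_{B_Q}^2+\sigma\inf_{k\in\mathbb R}\|w-k\|_{B_Q}^2\lesssim(\varepsilon+\sigma r^2)\frac{r^d\theta^2s_i^2}{h_*^2}\le\Big(\frac r{h_*}\Big)^{d+2}\theta^2\gamma_is_i^2\le\gamma_is_i^2 .$$
Summing over $Q$ and using (9),
$$\sum_{Q\in\mathcal Q_R}\Big(\varepsilon\|\nabla\varphi\|_{B_Q}^2+\sigma\inf_k\|\varphi-k\|_{B_Q}^2\Big)\lesssim Y^2.\tag{17}$$

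Let $m=2$ in Case I and $m=3$ in Case II. Then
$$\|\nabla\varphi\|_{Q^*}^2+R^2\|D^2\varphi\|_{Q^*}^2\lesssim\min\Big\{\|\nabla\varphi\|_{B_Q}^2,\ R^{-2}\inf_k\|\varphi-k\|_{B_Q}^2\Big\}+R^{2m-2}\|D^m\varphi\|_{Q^*}^2 .$$
For polynomials of degree less than $m$, this follows from scaling and equivalence of norms. The general case then follows from the Bramble–Hilbert lemma on $Q^*$. Combining this with (17),
$$\|\nabla\varphi\|_{U_R}^2+R^2\|D^2\varphi\|_{U_R}^2\lesssim\frac{Y^2}{\varepsilon+\sigma R^2}+R^{2m-2}\|\varphi\|_{H^m}^2.\tag{18}$$

**Step 4: Case I.** Here $\kappa(h)\lesssim1$. Use (12) for the first term of (14), and (16) with $R=r$ for the second. Then (18) gives
$$E\lesssim r^2\|\varphi\|_{H^2}^2+\frac hr\|\nabla\varphi\|_{U_r}^2\lesssim K^2\eta^2+K^{-1}Y^2 .$$
This is (15).

**Step 5: Case II.** Write $N=\|\varphi\|_{H^3}$. For $Q\in\mathcal Q_R$, let $H_Q$ be the mean of $D^2\varphi$ on $Q^*$. If $i\in S_R$ and $x_i\in Q$, then
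$$M_i(D^2\varphi)\le|H_Q|+M_i\big((D^2\varphi-H_Q)\mathbf 1_{Q^*}\big).$$
Apply (16) to the first term, and (12) with Poincaré's inequality to the second:
$$\sum_{i\in S_R,\ x_i\in Q}\nu_iM_i(D^2\varphi)^2\lesssim\frac hR\|D^2\varphi\|_{Q^*}^2+R^2\|D^3\varphi\|_{Q^*}^2 .$$
By (12) and (14), the sources outside all $S_R$ contribute $\lesssim K^2h^2N^2$ to $\sum_i\nu_iX_i^2$. Also $\sum_{R\in\mathcal R}R^4\lesssim r^4\le h^2$. Hence (14) and (16) give
$$E\lesssim K^2\eta^2+E_1+E_2+E_3,$$
where
$$E_1=(\varepsilon+h)\frac hr\|\nabla\varphi\|_{U_r}^2,\qquad E_2=\varepsilon h\sum_{R\in\mathcal R}R\|D^2\varphi\|_{U_R}^2,\qquad E_3=h^2\sum_{R\in\mathcal R}R\|D^2\varphi\|_{U_R}^2 .$$

By (18) and $Kh^{2/3}\le r\le h^{1/2}$,
$$E_1\lesssim\Big(\frac hr+\frac{h^2}{r^3}\Big)Y^2+(\varepsilon+h)hr^3N^2\lesssim K^{-1}Y^2+\eta^2,$$
$$E_2\lesssim\sum_{R\in\mathcal R}\Big(\frac hRY^2+\varepsilon hR^3N^2\Big)\lesssim K^{-1}Y^2+\eta^2 .$$

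For $E_3$, apply Lemma 6 on $U_R$ with $\lambda=hR^{-3/4}$. By (18), $\|\nabla\varphi\|_{U_R}^2\lesssim R^{-2}Y^2+R^4N^2$. Therefore
$$E_3\lesssim\sum_{R\in\mathcal R}\Big(R^{5/2}\|\nabla\varphi\|_{U_R}^2+h^3R^{1/4}N^2\Big)\lesssim r^{1/2}Y^2+(r^{13/2}+h^3)N^2 .$$
The condition on $r$ implies $h^{1/6}\le K^{-1}$. So $r^{1/2}\le h^{1/4}\le K^{-1}$ and $r^{13/2}\le h^3$. Thus $E_3\lesssim K^{-1}Y^2+\eta^2$, and (15) holds. ∎

## 6. Proofs of Theorems 2 and 3

Let $\varphi\in H^2(\Omega)$ have trace $u_D$. Then $e=u_h-\pi\varphi\in V_h^0$. By (3) and the weak formulation,
$$|||e|||^2\le a_h(e,e)=a(u-\pi\varphi,e)-p(\pi\varphi,e)-d_h(u_h;e).$$
Suppose the first two terms on the right are together $\lesssim L\,|||e|||$. Proposition 7 gives
$$|||e|||^2\lesssim L\,|||e|||+K^{-1/2}|||e|||^2+K\eta\,(|||e|||+\eta).$$
The constant is independent of $K$. For $K_0$ large, the second term on the right can be absorbed, and
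$$|||e|||\lesssim L+K\eta.\tag{19}$$

**Proof of Theorem 2.** By (7), (8) and Poincaré's inequality, we may take $L=\|u-\varphi\|_{H^1}+h\|\varphi\|_{H^2}$. The estimate follows from (19) and the triangle inequality. Convergence follows because the admissible functions $\varphi$ are dense in $u+H_0^1(\Omega)$. ∎

**Proof of Theorem 3.** Take $\varphi=u$ and $K=K_0$, and put $\zeta=u-\pi u$. We show that $L=\eta$ is admissible.

By (7) and (8), the diffusion, reaction and penalty terms are $\lesssim\eta\,|||e|||$. The convection term is
$$(b\cdot\nabla\zeta,e)=-(\zeta,b\cdot\nabla e)=-\sum_{\text{all nodes }i}(\zeta\psi_i^*,\,b\cdot\nabla e).$$

At an interior node, $(\zeta,\psi_i^*)=0$, so we may subtract any constant from $b\cdot\nabla e$. The Lipschitz continuity of $b$ and an inverse inequality give
$$\inf_{k\in\mathbb R}\|b\cdot\nabla e-k\|_{\Omega_i}^2\lesssim\beta^2h_i\sum_{F\ni x_i}\|[\nabla e]\|_F^2+\|e\|_{\Omega_i}^2 .$$
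By (7), the interior nodes therefore contribute $\lesssim h^{3/2}\|u\|_{H^2}|||e|||$.

By (7) and an inverse inequality, the boundary nodes contribute $\lesssim h\|D^2u\|_\Sigma\|e\|$, where $\Sigma$ is a strip of width $Ch$ along $\partial\Omega$. On a Lipschitz domain, $\|v\|_\Sigma\lesssim h^{1/2}\|v\|_{H^1}$ for all $v\in H^1(\Omega)$. This contribution is thus $\lesssim h^{3/2}\|u\|_{H^3}|||e|||$.

Hence (19) gives $|||e|||\lesssim\eta$. Together with (7), this proves the theorem. ∎

## 7. What is not claimed

The theorems hold for every solution of (3), but I do not prove uniqueness or convergence of a nonlinear solver. The constant $K_0$ depends on the anisotropy and is not computed.

Theorem 3 assumes $H^3$ regularity, whereas linear stabilised methods need only $H^2$. Its admissible range $r$ spans at least of order $h^{-1/3}$ cells. By Lemma 5, mass travels much farther than $h$ only next to a ball of comparable radius on which $u_h$ is almost constant. I do not know whether the rate $h^{3/2}$ can be proved with a stencil of bounded size.

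## References

1. A. Amiri, G. R. Barrenechea, T. Pryer, A nodally bound-preserving finite element method for reaction–convection–diffusion equations, *Math. Models Methods Appl. Sci.* 34 (2024).
2. G. R. Barrenechea, E. Burman, F. Karakatsani, Edge-based nonlinear diffusion for finite element approximations of convection–diffusion equations and its relation to algebraic flux-correction schemes, *Numer. Math.* 135 (2017); arXiv:1509.08636.
3. G. R. Barrenechea, E. H. Georgoulis, T. Pryer, A. Veeser, A nodally bound-preserving finite element method, *IMA J. Numer. Anal.* 44 (2024).
4. G. R. Barrenechea, V. John, P. Knobloch, Analysis of algebraic flux correction schemes, *SIAM J. Numer. Anal.* 54 (2016).
5. G. R. Barrenechea, V. John, P. Knobloch, An algebraic flux correction scheme satisfying the discrete maximum principle and linearity preservation on general meshes, *Math. Models Methods Appl. Sci.* 27 (2017).
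6. G. R. Barrenechea, V. John, P. Knobloch, Finite element methods respecting the discrete maximum principle for convection–diffusion equations, *SIAM Rev.* 66 (2024).
7. G. R. Barrenechea, V. John, P. Knobloch, R. Rankin, A unified analysis of algebraic flux correction schemes for convection–diffusion equations, *SeMA J.* 75 (2018).
8. E. Burman, A. Ern, Discrete maximum principle for Galerkin approximations of the Laplace operator on arbitrary meshes, *C. R. Math. Acad. Sci. Paris* 338 (2004).
9. E. Burman, A. Ern, Stabilized Galerkin approximation of convection–diffusion–reaction equations: discrete maximum principle and convergence, *Math. Comp.* 74 (2005).
10. E. Burman, P. Hansbo, Edge stabilization for Galerkin approximations of convection–diffusion–reaction problems, *Comput. Methods Appl. Mech. Engrg.* 193 (2004).
11. C. Cancès, M. Cathala, C. Le Potier, Monotone corrections for generic cell-centered finite volume approximations of anisotropic diffusion equations, *Numer. Math.* 125 (2013).
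12. J. Droniou, Finite volume schemes for diffusion equations: introduction to and review of modern methods, *Math. Models Methods Appl. Sci.* 24 (2014).
13. J. Droniou, C. Le Potier, Construction and convergence study of schemes preserving the elliptic local maximum principle, *SIAM J. Numer. Anal.* 49 (2011).
14. J.-L. Guermond, Locally conservative redistribution limiting and applications to the approximation of conservation equations, Part II, arXiv:2606.22839.
15. P. Knobloch, An algebraically stabilized method for convection–diffusion–reaction problems with optimal experimental convergence rates on general meshes, arXiv:2208.07705.
16. R. Liska, M. Shashkov, Enforcing the discrete maximum principle for linear finite element solutions of second-order elliptic problems, *Commun. Comput. Phys.* 3 (2008).
17. V. T. Rajan, Optimality of the Delaunay triangulation in $\mathbb R^d$, *Discrete Comput. Geom.* 12 (1994).
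18. J. Shen, Z. Wang, Two nodally bound-preserving and mass-conservative discontinuous Galerkin methods for reaction-diffusion problems, arXiv:2611.13588.
19. B. I. Wohlmuth, A mortar finite element method using dual spaces for the Lagrange multiplier, *SIAM J. Numer. Anal.* 38 (2000).
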